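\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Anderson metals in Krylov space: Power-law and Gaussian tails of the integrals of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conserved part of a local probe appears in operator Krylov space as the zero mode of a hopping chain. For the Anderson model, Peacock, Oganesyan and Sels proposed from numerics and scaling arguments that this mode decays exponentially over $\sim V$ sites in a metal of volume $V$, follows a power law at the critical point, and loses normalizability there. We correct the first and third proposals and prove a quantitative form of the second. For a metal with Wigner--Dyson statistics we find the profile with exact constants. In the circular orthogonal ensemble, the weight beyond depth $n$ is asymptotic to $(2\pi^2/9)(V/n)^2$ between $V$ and $V^{3/2}$, and its logarithm is asymptotic to $-3n^2/(\pi^2V^3)$ between $V^{3/2}$ and $V^2$. Next, under a polynomial lower bound on the spectral function, the squared norm of the mode up to depth $n$ equals the inverse averaged return probability at time $n$, within a logarithm. This fixes the critical exponent. Finally, on the infinite lattice the Anderson zero mode is normalizable at every disorder, and any continuous spectrum forces a tail of at least order $1/n$.
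\end{abstract}

\maketitle

\section{Introduction}
A random potential can turn a metal into an insulator, and the Anderson model is the standard setting for this transition~\cite{Anderson,Evers}. One way to tell the phases apart is to ask what remains of a local density after a long time. The remainder is an integral of motion~\cite{Chandran}. The recursion method~\cite{VM,Parker} maps operator dynamics to hopping on a half-line, where this integral of motion becomes an edge state of zero energy~\cite{Yates}.

Peacock, Oganesyan and Sels~\cite{POS} studied this edge state for the Anderson model. In the insulator they found stretched exponential decay with exponent $1/2d$. In a metal of volume $V$ they found a dimerization of order $1/V$, attributed it to a finite-size gap, and inferred exponential decay at depths between $V$ and $V^2$. At criticality they obtained the amplitude exponent $\alpha=(1-\zeta)/2$ from a return probability $t^{-\zeta}$ by matching at the Heisenberg time. They identified the transition with the loss of normalizability. These conclusions rest on numerics and scaling arguments. Our subject is the metallic and critical parts of this picture; we do not treat the stretching exponent.

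Several other works are close to ours. Yeh and Mitra~\cite{YM} studied a stroboscopic version numerically. The link between normalizability and a spectral atom at zero frequency is classical, and has recently been used for Krylov chains~\cite{MJ,Gill}. For a fixed continuous spectral function, a low-frequency power law is known to control the zero mode and the dimerization~\cite{Lunt,Pinna}. A finite metal, however, has a random discrete spectrum that changes with $V$, and we need depths beyond its Heisenberg time. Kar \emph{et al.}~\cite{Kar} analyzed how discreteness changes the magnitude of the Lanczos coefficients at depths of order $V^2$. We find that it affects the zero mode much earlier. Our methods draw on the localization of Christoffel functions~\cite{MNT} and on constrained equilibrium measures~\cite{Rakhmanov,BR}, which also explain the superlinear convergence of conjugate gradients~\cite{BK}.

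Section~\ref{sec:krylov} expresses the zero mode through an extremal problem. Section~\ref{sec:results} gives the results for the metal, the critical point and the infinite lattice, and Sec.~\ref{sec:end} lists what remains open. The longer proofs are in the appendices.

\section{Operator Krylov space and spectral measures}\label{sec:krylov}
For free fermions with single-particle Hamiltonian $h$, the Krylov chain of $c_x^\dagger c_x-1/2$ is that of $O_1=|x\rangle\langle x|$ under $\mathcal L=[h,\cdot\,]$, with the Hilbert--Schmidt product~\cite{POS}. Let $\nu$ be the spectral measure of $h$ in the state $|x\rangle$. The spectral measure of $\mathcal L$ in $O_1$ is $\mu=\nu\star\nu$, by which we mean the image of $\nu\otimes\nu$ under $(E,E')\mapsto E-E'$. Its Fourier transform is the return probability $C(t)=|\langle x|e^{-iht}|x\rangle|^2$. We separate the atom at zero:
\begin{equation}
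\mu=C_\infty\delta_0+\mu',\qquad C_\infty=\sum_E\nu(\{E\})^2 .
\end{equation}

The Krylov operators are $O_m=p_{m-1}(\mathcal L)O_1$, where the $p_m$ are the orthonormal polynomials of $\mu$. The zero mode is $Q_m=p_{m-1}(0)Q_1$. It vanishes for even $m$, and the Lanczos coefficients give $|Q_{2j+1}/Q_1|=\prod_{i\le j}b_{2i}/b_{2i+1}$. Shifting or rescaling $h$ leaves $Q$ unchanged, so we place the spectrum of $h$ in $[-\frac12,\frac12]$.

\subsection{The zero mode as an extremal problem}
For a measure $\sigma$, the Christoffel function at zero~\cite{Nevai} is
\begin{equation}
\lambda_n(\sigma)=\min\Big\{\int|P|^2d\sigma:\ \deg P<n,\ P(0)=1\Big\}.
\end{equation}
It increases with $\sigma$. Expanding $P$ in the $p_m$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Z}
Z_n\equiv\sum_{m\le n}\Big|\frac{Q_m}{Q_1}\Big|^2=\frac1{\lambda_n(\mu)}=\frac1{C_\infty+\lambda'_n},\qquad \lambda_n'\equiv\lambda_n(\mu').
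\end{equation}
The trial polynomials $(1-\omega^2)^k$ show that $\lambda'_n\to0$. Hence $Q$ is normalizable exactly when $C_\infty>0$. The normalized mode then has tail weight
\begin{equation}\label{eq:T}
T_n\equiv\sum_{m>n}|Q_m|^2=\frac{\lambda_n'}{C_\infty+\lambda_n'}\ \ge\ \lambda_n' .
\end{equation}

The fact that the probe has rank one gives a further constraint, by the argument behind the Welch bound~\cite{Welch}.

\begin{lemma}\label{lem:rank}
If $\nu_1$ has compact support and total mass $m$, then $\lambda_n(\nu_1\star\nu_1)\ge m^2/n$.
\end{lemma}
\begin{proof}
The operator on $L^2(\nu_1)$ with kernel $P(E-E')$ maps into the polynomials of degree less than $n$, so its rank is at most $n$. Its trace is $mP(0)=m$, and its squared Hilbert--Schmidt norm is $\int|P|^2d(\nu_1\star\nu_1)$. The squared trace is at most the rank times this squared norm.
\end{proof}

\section{Extended and critical states in Krylov space}\label{sec:results}
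The Anderson Hamiltonian on $\mathbb Z^d$, or on a torus of $V=L^d$ sites, has unit nearest-neighbor hopping and independent site energies uniform in $[-W/2,W/2]$. We first treat the idealized metal and critical point, and then the lattice model itself.

\subsection{Weak disorder}
The metallic argument of Ref.~\cite{POS} uses ergodic eigenstates and level repulsion. We make these assumptions precise. Consider random Hamiltonians with $V$ levels $E_i\in[-\frac12,\frac12]$ and weights $w_i=|\psi_i(x)|^2$. Call $E_i-E_j$, $i\ne j$, the \emph{frequencies}, and let $N(J)$ count those in $J$.

Let $\beta\in\{1,2\}$. Let $R$ be even, continuous and positive away from zero, with $R(u)\sim A|u|^\beta$ at zero ($A>0$) and a finite positive limit at infinity. Let $\rho$ be continuous and positive on $(-1,1)$, with $\rho(0)=1$. Put
\begin{equation}
\bar N(d\omega)=V^2\rho(\omega)R(V\omega)\,d\omega .
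\end{equation}
We speak of a \emph{Wigner--Dyson metal} if there are $c_0>0$ and $q\ge5$ such that, for each $\epsilon>0$, the following hold with probability tending to one as $V\to\infty$.
\begin{itemize}
\item[(M1)] $|VC_\infty-c_0|\le\epsilon$.
\item[(M2)] For all intervals $J\subset[-1+\epsilon,1-\epsilon]$, both $N(J)$ and $V^2\mu'(J)$ are within $\epsilon\bar N(J)+V^\epsilon$ of $\bar N(J)$.
\item[(M3)] All weights, and all distances between frequencies of different ordered pairs, are at least $V^{-q}$.
\end{itemize}
Let $PW_s$ be the space of $L^2$ functions with Fourier transform supported in $[-s,s]$, and define
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\inf\Big\{\int|f(u)|^2R(u)\,du:\ f\in PW_s,\ f(0)=1\Big\},\qquad
\Theta(s)=\frac{\Lambda(s)}{c_0+\Lambda(s)} .
\end{equation}

\begin{theorem}\label{thm:metal}
Consider a Wigner--Dyson metal. Fix $\epsilon_0>0$, put $n_*=V^{1+1/(\beta+1)}$, and let $n$ depend on $V$. Each $o(1)$ below tends to zero in probability.

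(i) If $n\le n_*V^{-\epsilon_0}$, then $T_n=(1+o(1))\,\Theta(n/V)$. As $s\to\infty$,
\begin{equation}\label{eq:power}
\Theta(s)\sim\frac{A\ell_\beta}{c_0}\,s^{-\beta-1},\qquad \ell_1=4,\quad \ell_2=3\pi .
\end{equation}

(ii) If $n\ge n_*V^{\epsilon_0}$ and $n/V^2\to0$, then
\begin{equation}\label{eq:gauss}
-\log T_n=(1+o(1))\,\frac{2\beta}{\beta+1}\,na_*,\qquad
a_*=\frac1V\Big(\frac{B_\beta\, n}{\pi AV^2}\Big)^{1/\beta},\qquad B_1=\frac\pi2,\quad B_2=2 .
\end{equation}

(iii) If $e^{2\pi ih}$ is drawn from the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble, then $h$ is a Wigner--Dyson metal. Here $R$ is Dyson's two-level correlation function, $\rho=1-|\omega|$, $A=\beta\pi^2/6$ and $c_0=1+2/\beta$.
\end{theorem}

The three parts are proved in Appendices~\ref{app:smooth}, \ref{app:discrete} and~\ref{app:circ}. They concern single samples, with no averaging of Lanczos coefficients. For the circular orthogonal ensemble, which has the symmetry of the Anderson model, they give
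\begin{align}
T_n&\sim\frac{2\pi^2}{9}\Big(\frac Vn\Big)^2, & V&\ll n\le V^{3/2-\epsilon_0},\\
-\log T_n&\sim\frac{3n^2}{\pi^2V^3}, & V^{3/2+\epsilon_0}&\le n\ll V^2 .
\end{align}
In the unitary case the right-hand sides are $\frac{\pi^3}2(V/n)^3$ and $\frac43(6/\pi^3)^{1/2}n^{3/2}/V^2$, with the crossover at $V^{4/3}$. Since $T_n$ is monotone, it follows in both classes that $-\log T_n=o(n/V)$ throughout $V\ll n\ll V^2$, crossover included. Exponential decay on the scale $V$ is thus excluded.

The reason is that level repulsion only opens a soft gap. The smallest frequency is of order $1/n_*$, far below $1/V$~\cite{BAB,FW}. Below depth $n_*$ the chain sees a continuum with density proportional to $|\omega|^\beta$. Beyond it, the chain resolves the frequencies below $a_*$ one by one, and the effective gap $a_*$ grows with $n$.

The theorem also accounts for an apparent exponential decay at small depth. For the circular ensembles write $1-R(u)=\int Y(t)e^{2\pi iut}dt$. For $|t|\le1$ one has $Y=1-2|t|+|t|\log(1+2|t|)$ if $\beta=1$, and $Y=1-|t|$ if $\beta=2$~\cite{Mehta}. In Fourier variables, the Euler--Lagrange equation of \eqref{eq:Lambda} on $|t|\le s/2\pi$ is
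\begin{equation}
\varphi(t)-\int_{-s/2\pi}^{s/2\pi}Y(t-t')\varphi(t')\,dt'=1,\qquad \frac1{\Lambda(s)}=\int_{-s/2\pi}^{s/2\pi}\varphi(t)\,dt .
\end{equation}
For $\beta=2$ and $s=\pi$ this is the Montgomery--Taylor problem from the theory of zeta zeros; see Ref.~\cite{CCLM}. For small $s$, iteration gives a convergent power series $1/\Lambda=s/\pi+(s/\pi)^2+\cdots$, so
\begin{equation}
-\Theta'(s)=\frac{c_0}{\pi}\Big[1-\frac{4s}{\beta\pi}+O(s^2)\Big].
\end{equation}
A constant dimerization $b_{2j+1}/b_{2j}=1+4/(\beta\pi V)$ would produce the same initial slope. This is of the size fitted in Ref.~\cite{POS}, but it arises without a gap.

The lower bounds survive when only part of the spectrum is metallic. Suppose $\nu\ge c\tilde\nu$ for a fixed $c>0$, where $\tilde\nu$ is, after an affine change of energy, the spectral measure of a $\beta=1$ Wigner--Dyson metal with a number of levels proportional to $V$. Equation~\eqref{eq:T} and monotonicity then give $T_n\gtrsim V/n^2$ and $-\log T_n\lesssim n^2/V^3$ in the two ranges above.

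\subsection{Critical disorder}
At criticality the natural input is the averaged return probability
\begin{equation}
\bar C(n)=\frac1n\int_0^\infty e^{-t/n}C(t)\,dt=\int\frac{d\mu(\omega)}{1+n^2\omega^2},
\end{equation}
whose decay exponent is the correlation dimension of $\nu$~\cite{KPG}. It determines the zero mode at each depth.

\begin{theorem}\label{thm:return}
Let $\nu$ be any probability measure on $[-\frac12,\frac12]$ and let $n$ be odd. Then $Z_n\bar C(n)\ge\frac12$. Suppose also that, for some $0<\delta\le1$ and $M\ge1$, every closed interval $J\subset[-\delta,\delta]$ of length $\delta/(14n)$ has $\mu(J)\ge\bar C(n)/M$. Then
\begin{equation}\label{eq:return}
\frac12\ \le\ Z_n\,\bar C(n)\ \le\ \frac{168}{\delta}\,(8+\log_2M).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:return}. Some hypothesis is needed: if $\nu$ is uniform on an interval much shorter than $1/n$, then $\bar C(n)\approx1$ while $Z_n$ is of order $n$. But $M$ enters only through its logarithm, so multifractal fluctuations are allowed. For example, suppose $\nu(I)\gtrsim|I|^p$, for some finite $p$, on all subintervals of some energy window. Convolution gives $\mu(J)\gtrsim|J|^p$ near zero, so $M=O(n^p)$ and
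\begin{equation}
\bar C(n)=n^{-\zeta+o(1)}\quad\Longleftrightarrow\quad Z_n=n^{\zeta+o(1)} .
\end{equation}
If $\zeta>0$ and $|Q_{2j+1}|=j^{-\alpha+o(1)}$, then necessarily $\alpha=(1-\zeta)/2$. This is the relation proposed in Ref.~\cite{POS}, and the numerical value $\zeta\approx0.42$~\cite{HV} gives $\alpha\approx0.29$.

In finite volume, it suffices that the frequencies of weight at least $V^{-p}$ meet every interval $J$ in the theorem. Then $Z_n$ equals $1/\bar C(n)$ within a factor $O(\log V)$. Neither a scaling form nor an assumption on the Thouless time is used.

\subsection{Arbitrary disorder on the infinite lattice}
Each $b_n$ depends on finitely many site energies, so the limit $L\to\infty$ at fixed $n$ is the Krylov chain on $\mathbb Z^d$. Let $\nu_c$ be the continuous part of $\nu$ and $m_c$ its mass. Define $\bar C_c$ as $\bar C$, with $\nu_c\star\nu_c$ in place of $\mu$.

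\begin{theorem}\label{thm:lattice}
For the Anderson model on $\mathbb Z^d$, with any $d\ge1$ and $W>0$, the following hold almost surely.

(i) The zero mode is normalizable.

(ii) If $h$ has continuous spectrum, then $m_c>0$ and, for all $n$,
\begin{equation}
T_n\ge\frac{m_c^2}{m_c^2+nC_\infty}.
\end{equation}
In particular the mean depth $\sum_m m|Q_m|^2$ is infinite.

(iii) If $h$ has absolutely continuous spectrum, there is a sample-dependent $c>0$ such that, for odd $n\ge3$,
\begin{equation}
\frac{c\,\bar C_c(n)}{\log n}\le T_n\le\frac{2\,[\bar C(n)-C_\infty]}{C_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
We use two published results. First, for every $W>0$ the spectrum is almost surely nonempty and pure point in an interval at its lower edge~\cite{EK}. Second, for independent absolutely continuous site energies, two sites whose cyclic subspaces are almost surely non-orthogonal have almost surely equivalent spectral measures~\cite{JL}.

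The second result applies to every pair of sites. Indeed $\langle y|h^k|x\rangle\ne0$ when $k$ is their lattice distance, because only shortest paths contribute and they do so equally. So $\nu$ has the same null sets as the spectral resolution of $h$, and it contains every spectral type that $h$ has. In particular it has atoms, and $C_\infty>0$. This proves (i).

The measure $\nu_c\star\nu_c$ has no atoms, so $\mu'\ge\nu_c\star\nu_c$. Lemma~\ref{lem:rank} gives $\lambda_n'\ge m_c^2/n$, and \eqref{eq:T} gives (ii).

For (iii), let $f$ be the density of the absolutely continuous part of $\nu$. The autocorrelation of $\min(f,1)$ is continuous and positive at zero. Hence Theorem~\ref{thm:return} applies to $\nu_c/m_c$ with fixed $\delta$ and $M=O(n)$, which gives the lower bound. The upper bound follows by integrating \eqref{eq:fejer} against $\mu'$.
\end{proof}

The recent preprint~\cite{OpenAI} proves that, for each $d\ge3$ and all sufficiently small $W>0$, this model almost surely has nonzero, purely absolutely continuous spectrum on an open interval. Given that result, all three parts apply at weak disorder.

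Normalizability therefore cannot locate the transition. The theorem also restricts the dimerization model of Ref.~\cite{POS}. Suppose that a sample with continuous spectrum obeys
\begin{equation}
b_{2j+1}/b_{2j}=1+(\alpha+o(1))\,j^{\gamma-1},\qquad \alpha\ne0,\quad\gamma<1 .
\end{equation}
If $\gamma<0$ or $\alpha<0$, the amplitudes do not tend to zero, contrary to (i). If $\gamma>0$ and $\alpha>0$, they decay as a stretched exponential, contrary to (ii). If $\gamma=0$, then $|Q_{2j+1}|=j^{-\alpha+o(1)}$. Parts (i) and (ii) thus leave only
\begin{equation}\label{eq:alpha}
\gamma=0,\qquad \tfrac12\le\alpha\le1 .
\end{equation}
By (i), neither $\gamma<0$ nor the power law with $\alpha\approx0.29$ can be asymptotic at any disorder. They can describe long transients, so there is no conflict with the data of Ref.~\cite{POS}. In \eqref{eq:Z}, the atom $C_\infty$ is negligible at least as long as $n\ll m_c^2/C_\infty$.

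\section{Conclusions and Outlook}\label{sec:end}
In a Wigner--Dyson metal the integral of motion has a plateau of length $V$, a power-law tail set by the level repulsion, and a final cutoff that is Gaussian in the orthogonal class. At criticality it is tied to the return probability by \eqref{eq:return}. On the infinite lattice it always exists, and extended states show up in its tail. A finite mean Krylov depth certifies that the whole spectrum is pure point.

Several questions remain. We have verified (M1)--(M3) only for the circular ensembles. Orthogonal-ensemble statistics have been obtained for the Anderson torus when the disorder vanishes as a power of $L$~\cite{YY}, but (M2) involves scales below the mean level spacing. The hypothesis of Theorem~\ref{thm:return} is likewise unproved at the Anderson critical point. We control sums of $|Q_m|^2$ rather than individual amplitudes, and we have not determined the crossover at $n\approx n_*$ or the exponent within \eqref{eq:alpha}.

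\appendix

\section{The scaling function and its tail}\label{app:smooth}
Constants in $\lesssim$ and $\asymp$, and constants $c>0$, do not depend on $V$ or $n$. The assumptions give $R(u)\asymp\min(1,|u|)^\beta$, and $R(tu)/R(u)\to1$ as $t\to1$, uniformly in $u\neq0$. Rescaling $f$ in \eqref{eq:Lambda} then shows that
\begin{equation}\label{eq:cont}
\Lambda(ts)/\Lambda(s)\to1\quad\text{as }t\to1,\text{ uniformly in }s.
\end{equation}
Functions in $PW_s$ satisfy $\norm f_\infty^2\le(s/\pi)\norm f_2^2$. For small $s$, most of $\norm f_2^2$ therefore lies outside $[-1,1]$, so $\Lambda(s)\gtrsim1/s$ and $\Theta(0^+)=1$. By monotonicity of $T_n$, it is enough to treat $n\ge s_0V$ with $s_0>0$ fixed.

Write $\norm f_R^2=\int|f(\theta)|^2R(V\theta)d\theta$ and $m(J)=\int_JR(V\theta)d\theta$. The infimum of $\norm f_R^2$ over $f\in PW_\tau$ with $f(0)=1$ is $\Lambda(\tau/V)/V$.

\begin{lemma}\label{lem:sample}
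Let $\tau\gtrsim V$ and $0<\eta\le1$. Partition the line into cells $J_l$ of length $\eta/\tau$. For $f\in PW_\tau$, with constants independent of $\eta$,
\begin{equation}
\tau^{-1}\norm f_\infty^2\le\norm f_2^2\lesssim(\tau/V)^\beta\norm f_R^2,\qquad
\sum_l m(J_l)\osc_{J_l}|f|^2\lesssim\eta\norm f_R^2 ,
\end{equation}
where $\osc$ is the supremum minus the infimum.
\end{lemma}
\begin{proof}
Put $\Omega(\theta)=\min(1,V|\theta|+V/\tau)^\beta$. Then $R(V\theta)\lesssim\Omega(\theta)\le\Omega(\theta')(1+\tau|\theta-\theta'|)^\beta$. We have $f=f*\tau\phi(\tau\,\cdot)$ for a Schwartz function $\phi$ whose Fourier transform is one on $[-1,1]$. The Cauchy--Schwarz inequality gives
\[
\sup|f|^2\Omega\lesssim\tau\int|f|^2\Omega,\qquad \int|f'|^2\Omega\lesssim\tau^2\int|f|^2\Omega .
\]
By the first bound, for small $c$ the interval $|\theta|<c/\tau$ carries at most half of $\int|f|^2\Omega$. Outside it $\Omega\lesssim R(V\theta)$, so $\int|f|^2\Omega\lesssim\norm f_R^2$. The first claim follows from $\Omega\gtrsim(V/\tau)^\beta$. For the second, sum $m(J_l)\osc_{J_l}|f|^2\lesssim(\eta/\tau)\int_{J_l}|ff'|\Omega$ over $l$ and use Cauchy--Schwarz again.
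\end{proof}

Fix small $\varepsilon,\eta>0$. Put $k=\lceil\varepsilon n\rceil$ and $g(\theta)=[\sin(2\theta)/(2\theta)]^k\in PW_{2k}$. Then $|g|\le1$, and $|g|\le e^{-cn^{1/3}}$ for $|\theta|\ge n^{-1/3}$.

We substitute $\omega=\sin\theta$. Let $\tau\asymp n\le n_*V^{-\epsilon_0}$ and fix $\theta_0<\pi/2$. Each cell meeting $[-\theta_0,\theta_0]$ has $\bar N(\sin J_l)\gtrsim V^{2+\beta}/n^{1+\beta}\ge V^{2\epsilon_0}$. So (M2) gives, uniformly over these cells,
\begin{equation}\label{eq:cells}
\mu'(\sin J_l)\asymp m(J_l),\qquad
\mu'(\sin J_l)=(1+o(1))\,m(J_l)\ \text{ if $J_l$ meets }[-n^{-1/3},n^{-1/3}].
\end{equation}

\emph{Lower bound.} Let $\deg P<n$ and $P(0)=1$. Put $f(\theta)=P(\sin\theta)g(\theta)\in PW_\tau$, with $\tau=n+2k$. We first show that $f$ is negligible outside a suitable $[-\theta_0,\theta_0]$.

For $|\theta|\le\pi/6$ we have $g\ge2^{-k}$, so $|P|\le2^k\norm f_\infty$ on $[-\frac12,\frac12]$. Chebyshev's growth bound~\cite{BE} gives $|P|\le4^n2^k\norm f_\infty$ on $[-1,1]$. Within a small distance $\delta$ of $\pm\pi/2$ we have $|g|\le\delta^k$. Choosing $(2\delta)^\varepsilon\le1/8$ makes $|f|\le2^{-n}\norm f_\infty$ there. For $|\theta|\ge\pi/2+\delta$, take $\theta'\in[-\pi/2,\pi/2]$ with $\sin\theta'=\sin\theta$. Then
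\[
|f(\theta)|=|f(\theta')|\,|\theta'/\theta|^k\le\big[\pi/(2|\theta|)\big]^k\norm f_\infty .
\]
With $\theta_0=\pi/2-\delta$, Lemma~\ref{lem:sample} shows that $|\theta|>\theta_0$ carries a fraction at most $e^{-cn}$ of $\norm f_R^2$.

On the central cells $|P|\ge|f|$, and on the other cells in \eqref{eq:cells} $|P|\ge e^{cn^{1/3}}|f|$. Summing over all cells that meet $[-\theta_0,\theta_0]$,
\[
\int|P|^2d\mu'\ge(1-o(1))\sum_lm(J_l)\inf_{J_l}|f|^2\ge[1-O(\eta)-o(1)]\,\frac{\Lambda(\tau/V)}V .
\]

\emph{Upper bound.} Now let $\tau=n-2k-1$ and take $f\in PW_\tau$ with $f(0)=1$. We may assume that $f$ is real and even, since taking the real even part does not increase $\norm f_R$. By Poisson summation, $\sum_{j\in\mathbb Z}(fg)(\theta+j\pi)$ is an even, $\pi$-periodic trigonometric polynomial of degree less than $n$. It therefore equals $P(\sin\theta)$ with $\deg P<n$. Since $g(j\pi)=0$ for $j\ne0$, we have $P(0)=1$.

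For $|\theta|\le\pi/2$ the terms $j\ne0$ sum to $O(\pi^{-k})\norm f_\infty$. Thus
\[
|P(\sin\theta)|^2\le|f(\theta)|^2\,\mathbf 1(|\theta|\le n^{-1/3})+e^{-cn^{1/3}}\norm f_\infty^2 .
\]
Equation~\eqref{eq:cells} and Lemma~\ref{lem:sample} give $\int|P|^2d\mu'\le[1+O(\eta)+o(1)]\norm f_R^2$.

Let $V\to\infty$, then $\eta\to0$, then $\varepsilon\to0$, and use \eqref{eq:cont}. The two bounds give $V\lambda_n'=(1+o(1))\Lambda(n/V)$. With (M1) and \eqref{eq:T}, this is the first claim of Theorem~\ref{thm:metal}(i).

\emph{The tail.} By rescaling, $s^{\beta+1}\Lambda(s)$ is the infimum of $\int|f|^2s^\beta R(u/s)\,du$ over $f\in PW_1$ with $f(0)=1$. As $s\to\infty$ the weight tends to $A|u|^\beta$, and it stays between constant multiples of $\min(1,|u|)^\beta$ and $|u|^\beta$. Let $\ell_\beta$ be the infimum for the weight $|u|^\beta$. Dominated convergence gives $\limsup s^{\beta+1}\Lambda(s)\le A\ell_\beta$. Near-minimizers are bounded in $L^2$ by Lemma~\ref{lem:sample} with $V=\tau=1$. A subsequence converges weakly, hence pointwise, and Fatou's lemma gives the matching lower bound.

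To evaluate $\ell_\beta$, regard an even $f$ as a radial function on $\mathbb R^D$, $D=\beta+1$, as in Ref.~\cite{HoltVaaler}. By the Paley--Wiener theorem its Fourier transform is supported in the unit ball $\mathbb B^D$. Plancherel and Cauchy--Schwarz give
\[
\int|f|^2|u|^\beta du\ge\frac{2}{|\mathbb S^{D-1}|}\,\frac{(2\pi)^D}{|\mathbb B^D|},
\]
with equality when the transform is constant on the ball. So $\ell_1=4$ and $\ell_2=3\pi$, which proves \eqref{eq:power}.

\section{The cutoff beyond the smallest frequency}\label{app:discrete}
Put $\kappa=\beta na_*/(\beta+1)$. In the range of Theorem~\ref{thm:metal}(ii), $\kappa\gtrsim V^{\epsilon_0}$ and $Va_*\to0$. By (M1), $\log T_n=\log\lambda'_n+O(\log V)$, so we must show that $\log\lambda_n'=-(2+o(1))\kappa$. Fix a small $\delta>0$, and use (M2) with $\epsilon<\min(\epsilon_0,\delta/2)$. For $|\omega|=o(1/V)$, the definition of $a_*$ gives
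\begin{equation}\label{eq:Nsmall}
\frac{d\bar N}{d\omega}=(1+o(1))\,\frac{nB_\beta}{\pi}\Big(\frac{|\omega|}{a_*}\Big)^\beta .
\end{equation}

\emph{A mixture of dimerized chains.} The equilibrium measure of the two bands $r\le|\omega|\le v$ is
\[
e_{r,v}(d\omega)=\frac{|\omega|\,d\omega}{\pi\sqrt{(\omega^2-r^2)(v^2-\omega^2)}},
\]
which is the arcsine law in $\omega^2$. Its potential $\int\log|\omega-t|\,e_{r,v}(dt)$ is a constant plus a function $G_{r,v}\ge0$. This function vanishes on the bands, and $G_{r,v}(0)=\operatorname{artanh}(r/v)$.

Let $\langle\cdot\rangle$ average over $r\in[0,a]$ with density $\beta r^{\beta-1}/a^\beta$, and independently over $v\in[\frac12,1]$. The parameter $a\asymp a_*$ and the law of $v$ are chosen below. The density of $\langle e_{r,v}\rangle$ is
\begin{equation}\label{eq:mix}
\frac1\pi\,\Phi(\omega/a)\,\big\langle(v^2-\omega^2)^{-1/2}\mathbf 1(|\omega|<v)\big\rangle,\qquad
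\Phi(t)=\int_0^{\min(1,|t|)}\frac{|t|\,\beta r^{\beta-1}dr}{\sqrt{t^2-r^2}} .
\end{equation}
Here $\Phi(t)=B_\beta|t|^\beta$ for $|t|\le1$, and $\Phi(t)\le B_\beta$ for $|t|\ge1$.

Let $\sigma=m\langle e_{r,v}\rangle$ with $m\in\{n-1,n\}$. Its potential is $U=U_*+m\langle G_{r,v}\rangle$, with $U_*$ constant. Suppose that a multiset $\mathcal Z$ of $m$ points in $[-1,1]$ satisfies
\begin{equation}\label{eq:disc}
|\#(\mathcal Z\cap J)-\sigma(J)|\lesssim V^\epsilon\quad\text{for all intervals }J.
\end{equation}
Put $\Delta=V^{-q}/2$. For $|t|\le2$ we have $\log\max(|t|,\Delta)=\log2-\int_\Delta^2\mathbf 1(|t|<y)\,dy/y$. Also $\sigma(J)\lesssim V^2|J|^{1/2}$, so truncating the logarithm at $\Delta$ changes $U$ by $o(1)$. Hence, uniformly on $[-1,1]$,
\begin{equation}\label{eq:pot}
\sum_{z\in\mathcal Z}\log\max(|\omega-z|,\Delta)=U(\omega)+O(V^\epsilon\log V)=U(\omega)+o(\kappa).
\end{equation}
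We write $\Pi(\omega)=\prod_{z\in\mathcal Z}(\omega-z)$ and $F_\sigma(\omega)=\sigma([-1,\omega])$. By (M3) and symmetry, every frequency has modulus at least $\Delta$.

\emph{Upper bound.} Take $m=n-1$, $v=1$ and $a^\beta=(1-\delta)a_*^\beta$. By \eqref{eq:Nsmall} and \eqref{eq:mix}, $\sigma\ge(1+\delta/2)\bar N$ on $[-a,a]$. So $N(J)\le\sigma(J)+V^\epsilon$ for intervals $J\subset[-a,a]$. Let $F(\omega)$ count the frequencies in $[-a,a]$ that are at most $\omega$. Define $\mathcal Z$ by the counting function
\[
F(\omega)+\Big\lfloor\sup_{-1\le t\le\omega}\big[F_\sigma(t)-F(t)\big]\Big\rfloor .
\]
This function lies between $F_\sigma-1$ and $F_\sigma+V^\epsilon$. At $\omega=1$ the supremum is attained at $t=1$, because $\sigma((a,1])\gg V^\epsilon$. So $\mathcal Z$ has exactly $m$ points, contains all frequencies in $[-a,a]$, and obeys \eqref{eq:disc}. At most two of its points lie in $(-\Delta,\Delta)$. They are not frequencies, and we move them to $\Delta$.

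The polynomial $P=\Pi/\Pi(0)$ vanishes at all frequencies in $[-a,a]$. For $a\le|\omega|\le1$ we have $U=U_*$, so \eqref{eq:pot} gives
\[
\log|P(\omega)|\le-m\langle\operatorname{artanh}r\rangle+o(\kappa).
\]
Since $\langle r\rangle=\beta a/(\beta+1)$ and $\mu'$ has mass at most one, $\log\lambda_n'\le-[2-O(\delta)-o(1)]\kappa$.

\emph{Lower bound.} Take $m=n$, $v$ uniform in $[1-2\delta,1-\delta]$, and $a^\beta=a_*^\beta/(1-2\delta)^2$. We claim that $\sigma\le(1-\delta)\bar N$. Put $\omega_1=\sqrt{a/V}$, so that $a\ll\omega_1\ll1/V$. For $|\omega|\le\omega_1$, Eqs.~\eqref{eq:Nsmall} and \eqref{eq:mix} give $d\sigma/d\bar N\le1-2\delta+o(1)$. For $\omega_1\le|\omega|\le1-\delta$, the average over $v$ makes the density of $\sigma$ at most $O(n\delta^{-1/2})$, while that of $\bar N$ is $\gtrsim n(\omega_1/a)^\beta\gg n$. This proves the claim. By (M2), $N(J)\ge\sigma(J)-V^\epsilon$ for all intervals.

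Scan the frequencies from left to right. Accept a frequency $\omega$ if fewer than $F_\sigma(\omega)$ have been accepted before it. The running count never exceeds $\lceil F_\sigma\rceil$. It is at least $F_\sigma-V^\epsilon$, because it was at least $F_\sigma$ at the last rejection (or at $-1$), and every later frequency was accepted. Add at most $V^\epsilon$ unused frequencies to obtain a set $\mathcal Z$ of exactly $n$ frequencies obeying \eqref{eq:disc}.

By (M3) these points are more than $\Delta$ apart. So \eqref{eq:pot} gives $\log|\Pi'(z)|\ge U_*-o(\kappa)$ on $\mathcal Z$, and $\log|\Pi(0)|\le U(0)+o(\kappa)$. For any $P$ with $\deg P<n$ and $P(0)=1$, Lagrange interpolation yields
\[
1=\Big|\sum_{z\in\mathcal Z}\frac{P(z)\,\Pi(0)}{z\,\Pi'(z)}\Big|\le\frac n\Delta\,e^{U(0)-U_*+o(\kappa)}\max_{\mathcal Z}|P| .
\]
Each frequency has $\mu'$-weight at least $V^{-2q}$, and $U(0)-U_*=n\langle\operatorname{artanh}(r/v)\rangle\le[1+O(\delta)]\kappa$. Therefore $\log\lambda_n'\ge-[2+O(\delta)+o(1)]\kappa$. Letting $\delta\to0$ proves \eqref{eq:gauss}.

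\section{Frequency statistics of the circular ensembles}\label{app:circ}
The eigenvectors are Haar distributed and independent of the levels. Thus $w_i=\xi_i/\sum_j\xi_j$, with independent Gamma variables $\xi_i$ of shape $\beta/2$ and mean one. The law of large numbers gives (M1) with $c_0=\mathbb E\xi^2=1+2/\beta$.

We use Dyson's formulas~\cite{Dyson,Mehta} for the correlation functions $\varrho$ of the points $y_i=VE_i$. For $|u|<V$ put
\[
S(u)=\frac{\sin\pi u}{V\sin(\pi u/V)},\qquad
I(u)=\int_0^uS-\tfrac12\operatorname{sgn}u=-\frac1\pi\sum_{p=\frac{V+1}2,\frac{V+3}2,\dots}\frac{\sin(2\pi pu/V)}p .
\]
For $\beta=2$, the truncated correlation functions are signed sums of cyclic products of $S(y_i-y_j)$. For $\beta=1$ they are signed sums of half-traces of cyclic products of the matrices $\left(\begin{smallmatrix}S&S'\\ I&S\end{smallmatrix}\right)(y_i-y_j)$. For $u\ne0$, the entries and their first two derivatives are $\lesssim\chi(u)\equiv[1+\operatorname{dist}(u,V\mathbb Z)]^{-1}$. The decay of $I$ follows by summation by parts. In particular, each correlation function is bounded uniformly in $V$.

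A difference of two frequencies is a nonzero integer combination of at most four levels. The expected number of such differences smaller than $V^{-5}$ in modulus is therefore $O(V^{-1})$. Also $\mathbb P(\min_i\xi_i<V^{-3})=O(V^{-1/2})$. This proves (M3) with $q=5$.

The two-point function is $R_V=1-S^2$ for $\beta=2$, and $R_V=1-S^2+S'I$ for $\beta=1$. It converges with its derivatives on each interval $[0,u_0]$ to a function $R(u)\sim\beta\pi^2u^\beta/6$. The limit is positive for $u>0$. For $\beta=1$ this holds because the limiting functions satisfy $S'I\ge0$ for $u\le\frac12$, and $S^2<0.41$, $|S'|\le\pi/2$, $|I|<0.1$ for $u\ge\frac12$. Since also $R_V=1+O(\chi^2)$, we have, uniformly for $|\omega|\le1-\epsilon$,
\[
\mathbb E N(d\omega)=V^2(1-|\omega|)R_V(V\omega)\,d\omega=(1+o(1))\bar N(d\omega).
\]

It remains to bound the fluctuations. Let $J\subset[-1+\epsilon,1-\epsilon]$ have length at most $1/V$, and put $X=\sum_{i\ne j}\xi_i\xi_j\mathbf 1(y_i-y_j\in VJ)$. The same argument with $\xi\equiv1$ covers $N(J)$. We claim that the cumulants of each fixed order $k$ obey
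\begin{equation}\label{eq:cum}
|\operatorname{cum}_kX|\lesssim(\log V)^{2k}\,\bar N(J).
\end{equation}

Expand the moments of $X$ according to which indices coincide. Each pattern is a loopless directed multigraph $\Gamma$ with $k$ labeled edges, whose vertices are the distinct levels. The moment--cumulant formula writes $\operatorname{cum}_kX$ as a finite sum, over $\Gamma$, of products of moments of $\xi$ times
\[
\int D_\Gamma(y)\prod_{(i,j)\in\Gamma}\mathbf 1(y_i-y_j\in VJ)\,dy,\qquad
D_\Gamma=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\varrho(y_B).
\]
Here $\mathcal P$ runs over the partitions of the vertices that split no component of $\Gamma$. Expand each $\varrho$ in truncated functions. By M\"obius inversion~\cite{LS}, a product of truncated functions survives only if its blocks, together with the edges of $\Gamma$, connect all vertices. Hence $D_\Gamma$, and its first two derivatives away from coincident points, are bounded by a constant times a finite sum of products $\prod_{(i,j)\in\Gamma'}\chi(y_i-y_j)$ with $\Gamma\cup\Gamma'$ connected.

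Let $(1,2)$ be an edge of $\Gamma$. Its ends lie in the same block of every $\mathcal P$. So $D_\Gamma$ is continuous and vanishes at $y_1=y_2$, as the correlation functions do. For $\beta=2$ it is smooth and the zero is double. Moving $y_1$ by at most one changes each $\chi$ by at most a factor two. Taylor's formula therefore improves the bound on $D_\Gamma$ by a factor $\min(1,|y_1-y_2|)^\beta$.

Choose a spanning tree of $\Gamma\cup\Gamma'$ containing this edge, and bound the factors on all other edges by one. Integrate out leaves until only $y_1,y_2$ remain. An edge of $\Gamma$ costs at most $V|J|\le1$, and an edge of $\Gamma'$ costs $O(\log V)$. The last integral is at most $V\int_{VJ}\min(1,|u|)^\beta du\lesssim\bar N(J)$. This proves \eqref{eq:cum}.

It follows that $\mathbb E|X-\mathbb EX|^{2k}\lesssim(\log V)^{4k}[1+\bar N(J)]^k$. Hence
\[
|X-\mathbb EX|\le V^{\epsilon/4}[1+\bar N(J)]^{1/2}\le\tfrac\epsilon4\bar N(J)+O(V^{\epsilon/2}),
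\]
except with probability smaller than any power of $1/V$. A union bound covers all such $J$ with endpoints in $V^{-2}\mathbb Z$. Monotonicity covers the other endpoints, since a grid cell has $\bar N=O(1)$. A longer interval splits into pieces of length between $1/(2V)$ and $1/V$, each with $\bar N\gtrsim V$ and hence relative error $o(1)$. Finally, $V^2\mu'(J)=X\,(V/\sum_j\xi_j)^2=(1+o(1))X$. This proves (M2), and with it Theorem~\ref{thm:metal}(iii).

\section{Comparison with the return probability}\label{app:return}
For odd $n$, the formula $P(\sin\theta)=\sin(n\theta)/(n\sin\theta)$ defines a polynomial of degree $n-1$ with $P(0)=1$. On $[-1,1]$,
\begin{equation}\label{eq:fejer}
|P(\omega)|^2\le\min\big(1,(n\omega)^{-2}\big)\le\frac2{1+n^2\omega^2}.
\end{equation}
Thus $\lambda_n(\mu)\le2\bar C(n)$, which is the lower bound in \eqref{eq:return}.

For the upper bound, we show that the minimizer has effective degree $O(\log 2M)$ on the scale $1/n$, and apply Lemma~\ref{lem:rank} on that scale. The inequalities of Chebyshev and Bernstein used here are in Ref.~\cite{BE}.

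Let $P$ be a real minimizer for $\lambda_n(\mu)$. Put $\tilde P=(1-\omega^2/\delta^2)^nP$, of degree less than $3n$, and $H=\max_{[-\delta,\delta]}|\tilde P|$. On $[-\delta/2,\delta/2]$ we have $|P|\le(4/3)^nH$. By Chebyshev's bound, $|P|\le(16/3)^nH$ on $[-\delta,\delta]$. The maximum $H$ is therefore attained in the interval where $1-\omega^2/\delta^2\ge3/16$. On that interval, Bernstein's inequality gives $|\tilde P'|\le7nH/\delta$.

Take a subinterval $J$ of it, of length $\delta/(14n)$, containing the maximum. It contains a point where $|P|^2\le\lambda_n(\mu)/\mu(J)\le2M$. Hence $H\le\sqrt{2M}+H/2$, that is, $H\le2\sqrt{2M}$.

Bernstein's bound in the complex plane gives $|\tilde P(z)|\le He^{3n|z|/\delta}$. Put $\ell=\delta/(6n)$ and $K=\lceil\log_2(2M)\rceil+6$. Let $P_K$ be the Taylor polynomial of $\tilde P$ at zero of degree $K-1$. Cauchy's estimate on $|z|=2\ell$ gives
\[
|\tilde P(\omega)-P_K(\omega)|\le2eH\,2^{-K}\le\frac1{2\sqrt K}\qquad(|\omega|\le\ell).
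\]

Let $I_j=[j\ell,(j+1)\ell)$ and $\Sigma=\sum_j\nu(I_j)^2$. Apply Lemma~\ref{lem:rank} to $P_K$ and the restriction of $\nu$ to $I_j$. Since $|P|\ge|\tilde P|$ on $[-\ell,\ell]$, the triangle inequality gives
\[
\Big[\iint_{I_j\times I_j}|P(E-E')|^2d\nu\,d\nu\Big]^{1/2}\ge\frac{\nu(I_j)}{\sqrt K}-\frac{\nu(I_j)}{2\sqrt K}.
\]
Squaring and summing over $j$ yields $\lambda_n(\mu)\ge\Sigma/(4K)$.

Finally, if $E\in I_j$, $E'\in I_{j'}$ and $E-E'\in[i\ell,(i+1)\ell]$, then $j-j'\in\{i,i+1\}$. By Cauchy--Schwarz, $\mu([i\ell,(i+1)\ell])\le2\Sigma$. Therefore
\[
\bar C(n)\le4\Sigma\sum_{i\ge0}\frac1{1+(i\delta/6)^2}\le4\Sigma\Big(1+\frac{3\pi}\delta\Big)\le\frac{42\,\Sigma}\delta .
\]
So $Z_n\bar C(n)\le168K/\delta$, and $K\le8+\log_2M$. This proves Theorem~\ref{thm:return}.

\end{document}
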